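\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}

\title{Hamilton Decompositions of Dense Cayley Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alspach conjectured in 1984 that every connected Cayley graph of an abelian group has a Hamilton decomposition. We prove this conjecture for dense graphs. For every $\alpha>0$ and all large $n$, every connected Cayley graph of degree at least $\alpha n$ on an abelian group of order $n$ decomposes into Hamilton cycles and at most one perfect matching. The same holds for any group when the connection set is closed under conjugation. We also show that every large dense connected vertex-transitive graph of odd order has a Hamilton decomposition, a statement which is known to fail for even order.
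\end{abstract}

\section{Introduction}\label{sec:intro}

Hamilton decompositions have been studied since the nineteenth century. A $d$-regular graph has a \emph{Hamilton decomposition} if its edges can be partitioned into $\lfloor d/2\rfloor$ Hamilton cycles and, when $d$ is odd, one perfect matching. Walecki showed that complete graphs have such decompositions. Csaba, K\"uhn, Lo, Osthus and Treglown~\cite{CKLOT} extended this to all large $n$-vertex regular graphs of degree at least $\lfloor n/2\rfloor$.

Below this degree a connected regular graph need not be Hamiltonian, and one may ask whether symmetry can make up for the missing edges. Let $\Gamma$ be a finite group and let $\Omega\subseteq\Gamma\setminus\{1\}$ be closed under inverses. The \emph{Cayley graph} $\Cay(\Gamma,\Omega)$ has vertex set $\Gamma$, and joins $x$ to $xs$ for all $s\in\Omega$. The following conjecture was originally posed for even degree.

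\begin{conjecture}[Alspach~\cite{Alspach}]\label{conj}
Every connected Cayley graph of a finite abelian group has a Hamilton decomposition.
\end{conjecture}

Bermond, Favaron and Mah\'eo~\cite{BFM} proved the case of degree four, and Westlund, Liu and Kreher~\cite{WLK} proved the case of degree six and odd order. Liu~\cite{Liu1,Liu2} treated generating sets that satisfy a minimality condition. Among dense graphs, Alspach, Bryant and Dyer~\cite{ABD} decomposed the Paley graphs. More generally, K\"uhn and Osthus~\cite{KO,KOapp} decomposed all large dense robust expanders of even degree, and Granet~\cite{Granet} obtained a bipartite analogue. These two theorems do not apply when almost all of $\Omega$ lies in a proper subgroup, since the graph then nearly falls apart into cosets.

More is known about a single cycle. Christofides, Hladk\'y and M\'ath\'e~\cite{CHM} proved that large connected vertex-transitive graphs of linear degree are Hamiltonian. Bedert, Dragani\'c, M\"uyesser and Pavez-Sign\'e~\cite{BDMP} recently reached sparser Cayley graphs, and suggested that dense Cayley graphs may have enough structure to support Hamilton decompositions. Our first result settles Conjecture~\ref{conj} for all large graphs of linear degree. It says nothing about degree $o(n)$.

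\begin{theorem}\label{thm:cayley}
For every $\alpha>0$ there is $n_0$ such that the following holds. If $\Cay(\Gamma,\Omega)$ is connected, $|\Gamma|=n\ge n_0$, $|\Omega|\ge\alpha n$, and $\Omega$ is closed under conjugation, then $\Cay(\Gamma,\Omega)$ has a Hamilton decomposition. In particular, this holds whenever $\Gamma$ is abelian and the other conditions are met.
\end{theorem}

Vertex-transitivity alone is not enough, as Bryant and Dean~\cite{BD} showed. For even $q$, replace each vertex of the Petersen graph by a clique on $3q$ vertices and each edge by $q$ edges, so that the edges between cliques form a perfect matching. This graph is vertex-transitive and has degree $3q=n/10$. In a Hamilton decomposition every cycle would enter each clique exactly once, and this would give a Hamilton cycle of the Petersen graph. Our second result shows that there are no dense counterexamples of large odd order.

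\begin{theorem}\label{thm:odd}
For every $\alpha>0$ there is $n_0$ such that every connected vertex-transitive graph of odd order $n\ge n_0$ and degree at least $\alpha n$ has a Hamilton decomposition.
\end{theorem}

The main tool is Theorem~\ref{thm:prescribed}, which decomposes a robust expander so that each Hamilton cycle contains its own prescribed matching. Its proof uses the sampling idea of Chang, Wang, Wei and Yan~\cite{CWWY}. They find balanced cycles in multipartite tournaments by choosing equally many random vertices from each class, and then applying a Hamiltonicity criterion to the sample, which inherits the degrees and the expansion. We close each of our cycles inside such a sample. One further sample is set aside, and we arrange that the last uncovered edges lie there. The theorems of~\cite{KO,Granet} then decompose these edges.

Several other ingredients have earlier sources. Random reservoirs were used for approximate decompositions by Ferber, Long and Sudakov~\cite{FLS}. Approximate decompositions with prescribed edges, and the inheritance of expansion by samples, appear in~\cite{GGKLO}. Confining a leftover in stages is the strategy of~\cite{KO}, and replacing outside paths by fictive edges follows~\cite{CKLOT}. Lemma~\ref{lem:structure} is a version of the structure theorem in~\cite{CHM}, which we prove by Mader's method of atoms~\cite{Mader}.

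\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} contains notation and tools. Section~\ref{sec:prescribed} proves the decomposition theorem with prescribed matchings. Section~\ref{sec:transitive} applies it to vertex-transitive graphs, and Section~\ref{sec:proofs} deduces Theorems~\ref{thm:cayley} and~\ref{thm:odd}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Digraphs have no loops, but may contain both $xy$ and $yx$. Their paths and cycles are directed. A digraph is \emph{$d$-regular} if all in- and outdegrees equal $d$, and $\Delta^0$ is the largest of these degrees. For sets $S,T$, which may overlap, $e(S,T)$ counts the edges $xy$ with $x\in S$ and $y\in T$. In this notation an undirected edge is read in both directions.

A \emph{matching} is a set of vertex-disjoint edges, and a \emph{linear forest} is a union of vertex-disjoint paths. In $D+F$, the edges of $F$ count as new edges even if they are parallel to edges of $D$. We write $a=b\pm c$ for $|a-b|\le c$. The notation $a\ll b$ means that $a$ is sufficiently small in terms of $b$.

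In Sections~\ref{sec:prelim} and~\ref{sec:prescribed} we fix $p\in\{1,2\}$. Vertex sets come with a partition into \emph{classes} $V_1,\dots,V_p$ of equal size, indexed modulo $p$. A vertex set is \emph{balanced} if it meets all classes equally. A graph or digraph is \emph{cyclic} if each edge goes from some $V_a$ to $V_{a+1}$. It is \emph{balanced} if $p=1$, or if it has equally many edges inside $V_1$ and inside $V_2$. Thus these words impose nothing when $p=1$, and cyclic means bipartite when $p=2$. Every balanced digraph $F$ satisfies
\begin{equation}\label{eq:bal}
\sum_{v\in V_a}d_F^+(v)=\sum_{v\in V_{a+1}}d_F^-(v)\qquad\text{for all }a.
\end{equation}

\subsection{Robust pairs}

\begin{definition}
Let $X,Y$ be sets of $N$ vertices each in a graph or digraph. The pair $(X,Y)$ is \emph{$\nu$-robust} if
\[
e(S,T)\ge\nu N\min\{|S|,|T|\}
\]
for all $S\subseteq X$ and $T\subseteq Y$ with $|S|+|T|\ge(1-\nu)N$. A cyclic graph or digraph is \emph{$\nu$-robust} if all pairs $(V_a,V_{a+1})$ are.
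\end{definition}

By the \emph{degrees of the pair} we mean the numbers $d^+(x,Y)$ for $x\in X$ and $d^-(y,X)$ for $y\in Y$. In a $\nu$-robust pair they are at least $\nu N$.

\begin{proposition}\label{prop:basic}
Let $|X|=|Y|=N$.
\begin{enumerate}
\item[(i)] A $\nu$-robust pair remains $\nu/2$-robust after we delete the same number, at most $\nu N/2$, of vertices from each side, and a set of edges with $\Delta^0\le\nu N/2$.
\item[(ii)] Let $\kappa'\le\kappa/4$. Suppose that the degrees of $(X,Y)$ are at least $\kappa N$, and that $e(S,T)\ge\kappa'N^2$ whenever $|S|,|T|\ge\kappa N/4$ and $|S|+|T|\ge(1-\kappa')N$. Then $(X,Y)$ is $\kappa'$-robust.
\item[(iii)] Let $(X,Y)$ be $\nu$-robust and $h\le\nu N$. Let $f^+$ on $X$ and $f^-$ on $Y$ be integer functions with equal sums and with values in $[(1-\nu)h,h]$. Then some set of edges from $X$ to $Y$ has outdegrees $f^+$ and indegrees $f^-$.
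\end{enumerate}
\end{proposition}

\begin{proof}
For (i), at most $\Delta^0\min\{|S|,|T|\}$ deleted edges go from $S$ to $T$.

For (ii), only the case where one set, say $S$, has size below $\kappa N/4$ needs checking. Then $|T|\ge(1-\kappa/2)N$, so each vertex of $S$ has at least $\kappa N/2$ outneighbours in $T$.

For (iii), by the max-flow min-cut theorem we need $e(S,T)\ge f^+(S)+f^-(T)-f^+(X)$ for all $S,T$. The right side is at most $h\min\{|S|,|T|\}$, and it is not positive when $|S|+|T|<(1-\nu)N$.
\end{proof}

\subsection{Robust outexpanders}

For a digraph $D$, let $RN^+_\nu(S)$ consist of the vertices with at least $\nu|V(D)|$ inneighbours in $S$. If $D$ has $m$ vertices, it is a \emph{robust $(\nu,\tau)$-outexpander} when $|RN_\nu^+(S)|\ge|S|+\nu m$ for all $S$ with $\tau m\le|S|\le(1-\tau)m$. A bipartite digraph with two classes of size $m$ is a \emph{bipartite robust $(\nu,\tau)$-outexpander} if the same inequality holds for all such $S$ contained in one class.

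\begin{theorem}[K\"uhn, Osthus and Treglown~\cite{KOT}]\label{thm:KOT}
Let $1/m\ll\nu\le\tau\ll\alpha$. Every robust $(\nu,\tau)$-outexpander on $m$ vertices with all in- and outdegrees at least $\alpha m$ has a Hamilton cycle.
\end{theorem}

\begin{theorem}[K\"uhn and Osthus~\cite{KO}; Granet~\cite{Granet}]\label{thm:KOG}
For every $\alpha>0$ there is $\tau>0$ such that the following holds for all $\nu>0$ and all sufficiently large $m$. Let $D$ be a regular digraph of degree at least $\alpha m$. If $D$ is a robust $(\nu,\tau)$-outexpander on $m$ vertices, or a bipartite robust $(\nu,\tau)$-outexpander with classes of size $m$, then $D$ decomposes into Hamilton cycles.
\end{theorem}

Let $(X,Y)$ be $\nu$-robust, and let $S\subseteq X$ satisfy $\tau N\le|S|\le(1-\tau)N$. Let $T$ consist of the vertices of $Y$ with fewer than $\nu\tau N/2$ inneighbours in $S$. Then $|Y\setminus T|\ge|S|+\nu\tau N/2$. Indeed, otherwise $|T|\ge\tau N/2$ and $|S|+|T|\ge(1-\nu)N$, so $e(S,T)\ge\nu\tau N^2/2$, contrary to the definition of $T$.

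Hence a $\nu$-robust cyclic digraph is a robust $(\nu\tau/4,\tau)$-outexpander for every $\tau$, in the bipartite sense if $p=2$. In particular, Theorem~\ref{thm:KOG} applies to all large regular $\nu$-robust cyclic digraphs. We also obtain the following criterion.

\begin{lemma}\label{lem:close}
Let $1/N\ll\nu$, let $Z\subseteq V$ have $N$ vertices in each class, and let $D$ be a $\nu$-robust cyclic digraph on $Z$. Let $L$ be a balanced linear forest on $V$. Suppose that every vertex of $V\setminus Z$ is an internal vertex of a path of $L$, and that at most $\nu N/2$ vertices of $Z$ meet an edge of $L$. Then edges of $D$ extend $L$ to a Hamilton cycle on $V$.
\end{lemma}

\begin{proof}
Regard the isolated vertices as trivial paths of $L$. Let $X_a$ and $Y_a$ be the sets of last and first vertices of paths that lie in $V_a$. These are subsets of $Z$, and $|X_a|=|Y_{a+1}|$ by \eqref{eq:bal}. By Proposition~\ref{prop:basic}(i), the pair $(X_a,Y_{a+1})$ is $\nu/2$-robust.

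Take any bijection $\pi:Y_{a+1}\to X_a$. Replace each edge $xy$ of this pair by $x\pi(y)$, and delete the loops. The resulting digraph on $X_a$ is $\nu/4$-robust, so it is Hamiltonian by Theorem~\ref{thm:KOT}. Thus we can give each $x\in X_a$ an edge to its own vertex of $Y_{a+1}$ so that following these edges and $\pi$ alternately traces a single cycle. For $p=1$ we are done, by letting $\pi$ send the first vertex of each path to its last vertex.

For $p=2$, first use $(X_2,Y_1)$. Define $\pi$ by the paths that start in $V_1$ and end in $V_2$, and extend it arbitrarily. Since $V_1$ contains a trivial path, at least one value of $\pi$ is arbitrary, so the added edges create no cycle with $L$. All paths now start in $Y_2$ and end in $X_1$, and we finish with the pair $(X_1,Y_2)$ as for $p=1$.
\end{proof}

\subsection{Random samples and other tools}

We use Hoeffding's inequality~\cite{Hoe} for sums of independent variables and for sampling without replacement. We also use K\"onig's theorem that a bipartite graph of maximum degree $\Delta$ is a union of $\Delta$ matchings.

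\begin{theorem}[Nash-Williams~\cite{NW}; Tutte~\cite{Tutte}]\label{thm:trees}
A multigraph has $t$ edge-disjoint spanning trees if every partition of its vertices into $j$ parts is crossed by at least $t(j-1)$ edges.
\end{theorem}

\begin{lemma}[Frieze and Kannan~\cite{FK}]\label{lem:FK}
For every $\varepsilon>0$ there is $M$ such that every $n$-vertex digraph has a partition $\mathcal P$ into at most $M$ parts, and numbers $d_{AB}\in[0,1]$, for which
\[
e(S,T)=\sum_{A,B\in\mathcal P}d_{AB}|S\cap A||T\cap B|\pm\varepsilon n^2\qquad\text{for all }S,T.
\]
\end{lemma}

\begin{lemma}\label{lem:sample}
Let $1/m\ll\zeta,\eta,\nu\le1$, and let $D$ be a $\nu$-robust cyclic digraph with classes of size $m$. Each of the following holds with probability at least $1-m^{-2}$.
\begin{enumerate}
\item[(i)] Let $Z$ consist of $N\ge\zeta m$ uniformly random vertices from each class. Then $D[Z]$ is $\nu^2/10$-robust, and $d^\pm(v,Z)=(N/m)d^\pm(v)\pm m^{2/3}$ for all $v\in V(D)$.
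\item[(ii)] Let $R$ contain each edge of $D$ independently with probability $\eta$. Then $R$ is $(\eta\nu)^2/10$-robust, and $d_R^\pm(v)=\eta d^\pm(v)\pm m^{2/3}$ for all $v$.
\end{enumerate}
Part (ii) also holds, with $\eta=1/2$, for a random orientation of a $\nu$-robust cyclic graph.
\end{lemma}

\begin{proof}
The degree estimates follow from Hoeffding's inequality.

For (i), put $z=N/m$. Apply Lemma~\ref{lem:FK} with $\varepsilon\ll\zeta,\nu$, and refine $\mathcal P$ by the classes. With the required probability we also have $|Z\cap A|=z|A|\pm m^{2/3}$ for all $A\in\mathcal P$. Let $S\subseteq Z\cap V_a$ and $T\subseteq Z\cap V_{a+1}$ have sizes at least $\nu N/8$, with sum at least $(1-\nu^2/10)N$. Choose $S'\subseteq V_a$ with $|S'\cap A|=|S\cap A|/z\pm2m^{2/3}/z$ for all $A$, and choose $T'$ similarly. Then $|S'|,|T'|\ge\nu m/9$ and $|S'|+|T'|\ge(1-\nu)m$. Therefore
\[
e(S,T)\ge z^2e(S',T')-9\varepsilon m^2\ge\nu^2N^2/9-9\varepsilon m^2\ge\nu^2N^2/10.
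\]
Now apply Proposition~\ref{prop:basic}(ii) with $\kappa=\nu/2$.

For (ii) and for the random orientation, a union bound gives $e_R(S,T)=\eta e(S,T)\pm m^{5/3}$ for all $S,T$. Apply Proposition~\ref{prop:basic}(ii) with $\kappa=\eta\nu/2$.
\end{proof}

\section{Decompositions with prescribed matchings}\label{sec:prescribed}

Call a family of matchings \emph{$\gamma$-sparse} if each has at most $\gamma m$ edges and each vertex is covered by at most $\gamma m$ of them. Here $m$ is the size of a class.

\begin{theorem}\label{thm:prescribed}
Let $1/m\ll\gamma\ll\nu$, and let $D$ be a $\nu$-robust cyclic digraph with classes of size $m$. Let $F_1,\dots,F_d$ be a $\gamma$-sparse family of balanced directed matchings on $V(D)$, at least $\nu m$ of which are pairwise vertex-disjoint. If $D+F_1+\dots+F_d$ is $d$-regular, then $D$ decomposes into $D_1,\dots,D_d$ such that each $D_i+F_i$ is a Hamilton cycle.
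\end{theorem}

\subsection{Approximate decompositions}

\begin{lemma}\label{lem:approx}
Let $1/m\ll\gamma\ll\rho,\nu$, and let $D$ be a $\nu$-robust cyclic digraph with classes of size $m$. Let $F_1,\dots,F_t$ be a $\gamma$-sparse family of balanced directed matchings. Suppose that $D+F_1+\dots+F_t$ is $(t+r)$-regular, where $r\ge\rho m$. Then there are edge-disjoint $D_1,\dots,D_t\subseteq D$ such that each $D_i+F_i$ is a Hamilton cycle.
\end{lemma}

\begin{proof}
Choose constants with $\gamma\ll\beta\ll1/K\ll\xi\ll\eta\ll\rho,\nu$, and note that $t+r\le2m$. By Lemma~\ref{lem:sample}(ii), fix an $(\eta\nu)^2/10$-robust $R\subseteq D$ with all degrees $\eta(t+r)\pm2\gamma m$. Put $\nu'=(\eta\nu)^4/1000$.

The $i$th cycle will be closed in a sample with $N_i=\lceil\beta e^{Ki/m}m\rceil$ vertices in each class. These sizes grow fast enough to dominate the errors caused by earlier cycles:
\begin{equation}\label{eq:growth}
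\beta m\le N_i\le m/2\qquad\text{and}\qquad\sum_{j<i}N_j\le2mN_i/K.
\end{equation}
Let $\ell=\lceil1/\gamma\rceil$. Independently for each $i\in[t]$, take a uniformly random partition of $V(D)$ into three kinds of balanced sets: a set $Z_i$ with $N_i$ vertices per class, $\ell$ ordered \emph{layers} with $h_i=\lfloor(m-N_i)/\ell\rfloor$ vertices per class, and a remainder.

We build $D_1,D_2,\dots$ in turn by a fixed rule. The digraph $D_i$ will depend only on the first $i$ partitions, and its edges from $R$ will lie inside $Z_i$. Thus $Q_i=D-R-D_1-\dots-D_{i-1}$ is independent of the $i$th partition. By \eqref{eq:growth}, Lemma~\ref{lem:sample}(i) and Hoeffding's inequality, with positive probability the following hold at every step that is reached.
\begin{enumerate}
\item[(a)] $R[Z_i]$ is $\nu'$-robust.
\item[(b)] Every vertex lies in at most $3N_i/K$ of the sets $Z_1,\dots,Z_{i-1}$.
\item[(c)] In $Q_i$, the in- and outdegree of every vertex into $Z_i$, and into each layer, is within $m^{2/3}$ of its conditional expectation.
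\end{enumerate}

It remains to carry out step $i$ under these conditions. Write $N,Z,Q,h$ for $N_i,Z_i,Q_i,h_i$. At a given vertex, the earlier cycles use $i-1$ outgoing edges. At most $\gamma m$ of these are prescribed, and by (b) at most $3N/K$ belong to $R$. The same holds for incoming edges. Hence all degrees of $Q$ are $q\pm4N/K$, where
\[
q=(1-\eta)(t+r)-(i-1)\ge\rho m/2.
\]

By (c), the edges of $Q$ from one layer to the next form a bipartite graph with degrees $(h/m)(q\pm5N/K)$. By K\"onig's theorem, it has a matching that covers all but a fraction $20N/(K\rho m)$ of each side. The union of these matchings is a linear forest on $V(D)\setminus Z$. Its number of paths, including trivial ones, is at most
\[
2h+2\ell+40N/(K\rho)\le\xi N.
\]
Delete its edges that meet $V(F_i)$, and add $F_i$. We obtain a linear forest on $(V(D)\setminus Z)\cup V(F_i)$ with at most $2\xi N$ paths.

By (c), every vertex has at least $\rho N/3$ in- and outneighbours in $Z$ along $Q$. So we can greedily extend each path at both ends by edges of $Q$ to new vertices of $Z$. The resulting linear forest is balanced and meets $Z$ in at most $5\xi N$ vertices, and every vertex outside $Z$ is internal. By (a), (b) and Proposition~\ref{prop:basic}(i), the unused edges of $R[Z]$ form a $\nu'/2$-robust digraph. Lemma~\ref{lem:close} now completes the cycle.
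\end{proof}

\subsection{Exact decompositions}

The cycles in Theorem~\ref{thm:prescribed} will be of three kinds. Most come from Lemma~\ref{lem:approx}. The \emph{absorbing} cycles cover what that lemma leaves. The \emph{final} cycles cover the last edges, which lie in a small sample.

\begin{proof}[Proof of Theorem~\ref{thm:prescribed}]
We may assume that $\nu$ is small. Choose constants with
\[
1/m\ll\gamma\ll\rho\ll\mu\ll\zeta\ll\nu\ll1.
\]
Put $V=V(D)$, $N=\lceil\zeta m\rceil$, $r=\lceil\rho m\rceil$ and $\nu_1=\nu^4$. Note that $d\le2m$.

\medskip\noindent\textbf{Step 1. The sample.}
By Lemma~\ref{lem:sample}(i), there is a set $Z$ with $N$ vertices per class such that $D[Z]$ is $\nu^2/10$-robust and, for all $v\in V$,
\begin{equation}\label{eq:degZ}
d_D^\pm(v,Z)=\zeta d\pm2\gamma m\qquad\text{and}\qquad d_D^\pm(v,Z)\ge\nu N/2.
\end{equation}
For each $a\in[p]$, fix distinct $u_a,w_a\in V_a\setminus Z$. Form $D^*$ from $D[Z]$ by adding a vertex $z_a$ to each class $a$. The edges entering $z_a$ are the edges of $D$ from $Z$ to $u_a$, and the edges leaving $z_a$ are the edges of $D$ from $w_a$ to $Z$. Thus every edge of $D^*$ is an edge of $D$. By \eqref{eq:degZ} and Proposition~\ref{prop:basic}(ii) with $\kappa=\nu/3$, the digraph $D^*$ is $\nu_1$-robust.

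Partition each of $Z$ and $V\setminus Z$ into balanced \emph{cells} of size at most $\mu m$, using at most $10/\mu$ cells in total. A \emph{label} consists of a set of one or two cells and a number in $\{1,2,3\}$. Let $\cC$ be the set of labels and $M=|\cC|$. For $c\in\cC$, let $S_c$ be the union of its cells. Put
\[
k_1=Mr,\qquad k_2=\lfloor\zeta d-\nu_1N/4\rfloor,\qquad k=k_1+k_2.
\]
Then $\gamma m\ll k_1\le\mu m$ and $0<k_2<k\le3\zeta m$.

A set of at most $3\zeta m$ vertices meets at most $3\zeta m$ of the pairwise disjoint matchings. We can therefore select $k$ distinct indices from $[d]$ as follows. Each pair $(s,c)\in[r]\times\cC$ receives an \emph{absorbing} index, whose matching avoids $Z\cup S_c$. A further $k_2$ indices are \emph{final}, and their matchings avoid $Z$ and all $u_a,w_a$.

\medskip\noindent\textbf{Step 2. Paths for the selected indices.}
We choose edge-disjoint paths for these indices one at a time. Each time, we apply Lemma~\ref{lem:close} to the unused edges of $D$ on a balanced set that omits at most $2\zeta m$ vertices per class. This set plays the roles of both $V$ and $Z$ in that lemma. The digraph in question is $\nu/2$-robust by Proposition~\ref{prop:basic}(i).

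For a final index $i$, find a Hamilton cycle on $V\setminus Z$ through $F_i$ and the artificial edges $w_au_{a+1}$, $a\in[p]$. Delete the artificial edges. This leaves, for each $a$, a path from $u_a$ to $w_a$. These paths partition $V\setminus Z$ and contain $F_i$.

For the absorbing index $i$ of $(s,c)$, pick distinct $x,y\in Z\setminus S_c$ with $x\in V_1$ and $y\in V_p$. Using an artificial edge $yx$ in the same way, we find a path $P_{s,c}$ from $x$ to $y$ that contains $F_i$ and has interior $V\setminus(Z\cup S_c)$.

\medskip\noindent\textbf{Step 3. Spare edges.}
Fix $s\in[r]$ and $v\in V$, and let $c_1,\dots,c_q$ be the labels $c$ with $v\in S_c$. For each $j\in[q-1]$, choose an unused edge of $D$ from $v$ to $Z$ and an unused edge from $Z$ to $v$. Call them the $j$th \emph{spare edges} of $v$ for $s$, and call their other ends \emph{anchors}. We say that both edges are \emph{offered} to $(s,c_j)$ and to $(s,c_{j+1})$.

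We require that, for each $(s,c)$, the anchors of the edges offered to $(s,c)$ are distinct and lie outside $S_c\cup V(P_{s,c})$. At most $4|S_c|\le8\mu m$ edges are offered to any pair, so this forbids at most $21\mu m$ vertices of $Z$ at each choice. The paths $P_{s,c}$ and the spare edges together always have $\Delta^0\le3k_1$, and the paths of the final indices avoid $Z$. Hence \eqref{eq:degZ} lets us choose all spare edges greedily.

\medskip\noindent\textbf{Step 4. Reserving edges in the sample.}
Let $A$ consist of the spare edges and all paths from Step~2, including their prescribed edges. Put $g^\pm(v)=k-r-d_A^\pm(v)$.

Suppose that $v\notin Z$ lies in exactly $q$ of the sets $S_c$. For each $s$, it is internal to $M-q$ paths $P_{s,c}$ and has $q-1$ spare edges in each direction. These contribute $k_1-r$ to each degree of $v$ in $A$. Adding the final indices, we see that $g^\pm$ vanishes outside $Z$, except that $g^+(w_a)=g^-(u_a)=k_2$. On $Z$ we have $g^\pm=k_2\pm3k_1$. We may thus regard $g^\pm$ as functions on $V(D^*)$. Since $A$ is balanced, \eqref{eq:bal} shows that the sum of $g^+$ over class $a$ equals the sum of $g^-$ over class $a+1$.

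The digraph $D^*-A$ is $\nu_1/2$-robust. By \eqref{eq:degZ}, its in- and outdegrees exceed $g^\pm$ by $\nu_1N/4\pm7k_1$. Proposition~\ref{prop:basic}(iii), applied to each pair of consecutive classes, gives a subgraph whose degrees are exactly these excesses. Delete it from $D^*-A$, and call the result $R$. Then $R$ has degrees $g^\pm$, so $A+R$ is $(k-r)$-regular on $V$. Moreover, $R$ arises from $D^*$ by deleting edges with $\Delta^0\le\nu_1N/2$, so it is $\nu_1/2$-robust.

\medskip\noindent\textbf{Step 5. Covering everything else.}
The digraph $D-A-R$ is $\nu/2$-robust. Together with the $d-k$ matchings that were not selected, it is $(d-k+r)$-regular. Lemma~\ref{lem:approx} gives Hamilton cycles for these $d-k$ indices. The unused edges of $D-A-R$ form an $r$-regular digraph. By K\"onig's theorem it splits into $1$-regular spanning subdigraphs $H_1,\dots,H_r$.

Fix $s\in[r]$. Colour the edges of $H_s$ with $1,2,3$ so that each colour forms a matching. Give each edge to the label formed by the cells of its ends and its colour.

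Now consider a vertex $v$ with labels $c_1,\dots,c_q$, and suppose that its outgoing edge in $H_s$ was given to $c_h$. Give its $j$th outgoing spare edge to $c_j$ if $j<h$, and to $c_{j+1}$ if $j\ge h$. Treat incoming edges in the same way. This uses all spare edges for $s$, and each label $c$ receives exactly one incoming and one outgoing edge at every vertex of $S_c$.

The edges of $H_s$ given to $c$ form a matching, and the anchors are distinct and lie outside $S_c$. So the edges given to $c$ form vertex-disjoint paths of length two or three. Their internal vertices make up $S_c$, their ends lie in $Z$, and they avoid $P_{s,c}$. Together with $P_{s,c}$ they form a balanced linear forest which meets $Z$ in at most $7\mu m$ vertices, and in which every vertex outside $Z$ is internal.

We complete these $k_1$ forests one at a time by Lemma~\ref{lem:close}, using the unused edges of $R[Z]$. Those edges form a $\nu_1/4$-robust digraph throughout. This gives the cycles for the absorbing indices.

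\medskip\noindent\textbf{Step 6. The final cycles.}
We have removed $d-k_2$ Hamilton cycles, so what remains is $k_2$-regular on $V$. It consists of the paths of the final indices and a subgraph $R'$ of $R$. Hence $R'$ is $k_2$-regular on $V(D^*)$. It is also $\nu_1/4$-robust, so by Theorem~\ref{thm:KOG} it decomposes into $k_2$ Hamilton cycles of $D^*$.

Match these cycles arbitrarily with the final indices. In each cycle, replace every $z_a$ by the path from $u_a$ to $w_a$ that belongs to its index. This gives the remaining $k_2$ Hamilton cycles.
\end{proof}

\subsection{Undirected graphs}

\begin{corollary}\label{cor:undirected}
Let $1/m\ll\gamma\ll\nu$, and let $X$ be a $\nu$-robust cyclic graph with classes of size $m$. Let $F_1,\dots,F_t$ be a $\gamma$-sparse family of balanced matchings, at least $\nu m$ of which are pairwise vertex-disjoint. If $X+F_1+\dots+F_t$ is $2t$-regular, then $X$ decomposes into $X_1,\dots,X_t$ such that each $X_i+F_i$ is a Hamilton cycle.
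\end{corollary}

\begin{proof}
Orient the matchings arbitrarily, and put $\nu'=\nu^2/40$. By Lemma~\ref{lem:sample}, $X$ has a $\nu'$-robust orientation $D_0$ such that each vertex $v$ has outdegree $t+b(v)$ in $D_0+\sum F_i$, where $|b(v)|\le\gamma m$. Counting edges gives $\sum_vb(v)=0$.

If $p=1$, let $g=0$. If $p=2$, let $g$ be an integer function which vanishes on $V_1$ and satisfies $|g|\le\gamma m+1$ and $g(V_2)=b(V_1)$. Put $f^-=\lfloor\nu'm/4\rfloor+g$ and $f^+=f^-+b$. Then $f^+(V_a)=f^-(V_{a+1})$ for all $a$. By Proposition~\ref{prop:basic}(iii), $D_0$ has a subgraph $J$ with degrees $f^\pm$.

Reversing $J$ lowers the outdegree of $v$ by $b(v)$. This gives an orientation $D$ of $X$ for which $D+\sum F_i$ is $t$-regular. It contains $D_0-J$, so it is $\nu'/2$-robust. Apply Theorem~\ref{thm:prescribed}.
\end{proof}

\section{Dense vertex-transitive graphs}\label{sec:transitive}

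In this section $G$ is an $n$-vertex graph of degree $d\ge\alpha n$, where $1/n\ll\alpha$, and $\cG$ is a transitive group of automorphisms of $G$. A \emph{block} of a transitive action is a nonempty set whose images are pairwise equal or disjoint. The stabilizer of a block is transitive on it, and a block of this smaller action is again a block of the whole action. If $\partial Y$ denotes the number of edges leaving $Y$ in a graph, then
\begin{equation}\label{eq:submod}
\partial(Y\setminus Y')+\partial(Y'\setminus Y)\le\partial Y+\partial Y',\qquad
\partial(Y\cap Y')+\partial(Y\cup Y')\le\partial Y+\partial Y'.
\end{equation}

\subsection{The structure}

\begin{lemma}\label{lem:structure}
There are constants $1/n\ll\gamma\ll\nu\ll\alpha$, a partition of $V(G)$ into classes of a common size $m\ge\alpha n/2$, and a permutation $\varphi$ of the classes with $\varphi^2=\mathrm{id}$, such that:
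\begin{enumerate}
\item[(i)] $\cG$ permutes the classes, and this action commutes with $\varphi$;
\item[(ii)] $(U,\varphi U)$ is $\nu$-robust for every class $U$;
\item[(iii)] every vertex of a class $U$ has at most $\gamma m$ neighbours outside $\varphi U$.
\end{enumerate}
The pair $(\gamma,\nu)$ comes from a finite list that does not depend on $G$.
\end{lemma}

\begin{proof}
Let $L=\lceil\log_2(2/\alpha)\rceil+1$, and fix $1/n\ll\gamma_0\ll\gamma_1\ll\dots\ll\gamma_L\ll\alpha$. Let $B$ be the bipartite graph on two copies $V^+,V^-$ of $V(G)$, with an edge $x^+y^-$ whenever $x$ and $y$ are adjacent in $G$. The group generated by $\cG$ and the map $\sigma$ that exchanges the two copies is transitive on $B$.

We construct blocks $V(B)=B_1\supset B_2\supset\cdots$ such that $B[B_j]$ is regular of degree $d_j\ge d-2\gamma_{j-1}n/\alpha$. Given $B_j$, compute $\partial$ in $B[B_j]$. Call $Y\subseteq B_j$ \emph{large} if both $Y$ and $B_j\setminus Y$ have size at least $d/10$. If every large $Y$ has $\partial Y>\gamma_jn^2$, we stop.

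Otherwise choose a large $Y$ with $\partial Y$ minimum and, subject to this, $|Y|$ minimum. Then $|Y|\le|B_j|/2$. Also $|Y|>d$, since otherwise
\[
\partial Y\ge|Y|(d_j-|Y|/2)\ge d^2/30>\gamma_jn^2.
\]
Suppose that an image $Y'\ne Y$ of $Y$ under the stabilizer of $B_j$ meets $Y$. If $|Y\setminus Y'|\ge d/10$, then $Y\setminus Y'$ and $Y'\setminus Y$ are large. If not, then $Y\cap Y'$ and $Y\cup Y'$ are large. In either case \eqref{eq:submod} gives a smaller large set with the same value of $\partial$, a contradiction.

Thus $B_{j+1}=Y$ is a block. It induces a regular graph, and $d_j-d_{j+1}=\partial Y/|Y|\le\gamma_jn/\alpha$. The size at least halves at each step and stays above $d$, so we stop at some $j\le L$.

Write $B_j=U_1^+\cup U_2^-$. By regularity, $U_1$ and $U_2$ have the same size $m\ge d_j\ge d/2$. Put $\nu=\gamma_j/4$ and $\gamma=4\gamma_{j-1}/\alpha^2$. Let $S\subseteq U_1$ and $T\subseteq U_2$ have sizes at least $d/8$, with sum at least $(1-\nu)m$. The set $Y=S^+\cup(U_2\setminus T)^-$ is large, and regularity gives
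\[
\gamma_jn^2<\partial Y=2e(S,T)+d_j(m-|S|-|T|)\le2e(S,T)+\nu n^2.
\]
Hence $e(S,T)\ge\nu m^2$. By Proposition~\ref{prop:basic}(ii) with $\kappa=d/(2m)$, the pair $(U_1,U_2)$ is $\nu$-robust.

The images of $B_j$ partition $V(B)$. Declare $U$ to be a class, and $U'=\varphi U$, whenever $U^+\cup U'^-$ is one of these images. The family of images is invariant under $\cG$ and $\sigma$, so $\varphi^2=\mathrm{id}$ and (i)--(iii) hold.
\end{proof}

Fix this structure. By (i), either $\varphi$ is the identity or it has no fixed point. We put $p=1$ in the first case and $p=2$ in the second. The sets $U\cup\varphi U$ are called \emph{clusters}. Let $K\le2/\alpha$ be the number of classes, and let $k=K/p$ be the number of clusters.

An edge is \emph{inner} if it joins a class $U$ to $\varphi U$, and \emph{outer} otherwise. The inner edges in a cluster $W$ form a $\nu$-robust cyclic graph $X_W$. Every vertex meets the same number $c\le\gamma m$ of outer edges. We write $t=\lfloor d/2\rfloor$, so that $\alpha n/3\le t\le(1+\gamma)m/2$.

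\begin{lemma}\label{lem:cut}
Suppose that $G$ is connected and $(p,c)\ne(1,1)$. Then $\partial Y\ge2m$ for every nonempty proper subset $Y$ of $V(G)$ that is a union of clusters.
\end{lemma}

\begin{proof}
Take such a set $Y$ with $\partial Y$ minimum and then $|Y|$ minimum. The first inequality in \eqref{eq:submod} shows that $Y$ is a block. So all vertices of $Y$ have the same positive number of neighbours outside $Y$. Hence $\partial Y\ge2m$, unless $|Y|=m$ and this number is one. In that case $p=c=1$.
\end{proof}

\subsection{Distributing the outer edges}

\begin{definition}
The structure is \emph{tame} if one of the following holds:
\begin{enumerate}
\item[(T1)] $p=1$, and either $c\ne1$ or $k=2$;
\item[(T2)] $p=2$, and $e(U,U')=e(\varphi U,\varphi U')$ for all classes $U,U'$.
\end{enumerate}
A matching of outer edges is \emph{even} if it covers an even number of vertices in each cluster and, when $p=2$, equally many in the two classes of each cluster. An even matching is \emph{admissible} if contracting the clusters turns it into a connected multigraph on all $k$ clusters.
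\end{definition}

\begin{lemma}\label{lem:outer}
Suppose that $G$ is connected and its structure is tame. Then the outer edges can be partitioned into matchings $M_0,M_1,\dots,M_t$ such that:
\begin{enumerate}
\item[(i)] $M_1,\dots,M_t$ are admissible and have at most $2\sqrt\gamma\,m$ edges each;
\item[(ii)] $M_1,\dots,M_{\lceil\nu m\rceil}$ are pairwise vertex-disjoint;
\item[(iii)] $|M_0|\le K^2$, and $M_0$ is empty if $d$ is even or $p=2$;
\item[(iv)] if $d$ is odd, then $M_0$ leaves an even number of vertices uncovered in each cluster.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{link} is the set of all outer edges between two given classes, or inside one given class, provided that this set is nonempty. Suppose that $v\in U$ meets $h$ edges of the link between $U$ and $U'$. The stabilizer of $U$ is transitive on $U$. So every vertex of $U$ has $h$ neighbours in one of the at most $K$ images of $U'$ under this stabilizer, and hence $Ke(U,U')\ge hm$. It follows that every link has at least $m/(2K)$ edges, and that a vertex meets at most a fraction $2K/m$ of them.

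We group the outer edges into \emph{units}, which are even matchings of two edges.

If $p=1$, first choose greedily a matching $M^*$ that has one edge in each link of odd size and no other edges. Then split the rest of each link into pairs of disjoint edges. This is possible by Dirac's theorem, applied to the graph that joins two edges when they are disjoint.

If $p=2$, let $M^*=\emptyset$. Use (T2) to pair the edges of the link between $U$ and $U'$ with those of the link between $\varphi U$ and $\varphi U'$. These two links share no vertex, because $U'\ne\varphi U$.

The units made from one link, or from one such pair of links, form a \emph{bundle}. There are at most $K^2$ bundles, and a vertex lies in at most a fraction $5K/m$ of the units of any bundle. Each unit joins two clusters or lies inside one. We now give each $i\in[t]$ a set $M_i$ of vertex-disjoint units that form a spanning tree on the clusters, so that (ii) holds and no unit is used twice. If $k=1$, we take $M_i=\emptyset$. So let $k\ge2$.

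\medskip\noindent\textbf{Case 1.} $p=c=1$.

By (T1), we have $k=2$. The outer edges form a perfect matching between the two classes, so there are $\lfloor m/2\rfloor$ pairwise disjoint units. Since $d\le m$, we can give each $i\in[t]$ its own unit.

\medskip\noindent\textbf{Case 2.} $(p,c)\ne(1,1)$.

Form a multigraph on the clusters in which a bundle of $b$ units contributes $\lfloor(1-1/(4k))b\rfloor$ parallel edges. By Lemma~\ref{lem:cut}, each cut of this multigraph has at least $(1-1/(3k))m$ edges. Thus a partition into $j$ parts, where $2\le j\le k$, is crossed by at least
\[
\frac j2\Bigl(1-\frac1{3k}\Bigr)m\ \ge\ (j-1)\Bigl(1+\frac1k\Bigr)\Bigl(1-\frac1{3k}\Bigr)\frac m2\ \ge\ (j-1)\Bigl(1+\frac1{2k}\Bigr)\frac m2\ \ge\ (j-1)t
\]
edges. Theorem~\ref{thm:trees} gives $t$ edge-disjoint spanning trees.

For $i=1,\dots,t$ in turn, replace each edge of the $i$th tree by an unused unit of the corresponding bundle. Choose it disjoint from the units already in $M_i$ and, if $i\le\lceil\nu m\rceil$, from all earlier units. At least a fraction $1/(4k)$ of the bundle is unused. At most $4k\lceil\nu m\rceil$ vertices must be avoided, and these exclude a fraction at most $40Kk\nu<1/(4k)$. So the choice is always possible.

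\medskip
It remains to place $M^*$ and the unused units. If $p=1$, the degree sum in a class shows that $M^*$ covers $dm$ of its vertices modulo $2$. If $d$ is odd, put $M_0=M^*$, which gives (iv). If $d$ is even, then $M^*$ is an even matching. In this case put $M_0=\emptyset$ and treat $M^*$ as one more unused unit.

Add the unused units one at a time. Each goes to some $M_i$ with $i>\lceil\nu m\rceil$ that is disjoint from it and has at most $\sqrt\gamma\,m$ edges. Disjointness excludes at most $(2K^2+4)\gamma m$ indices. The size condition excludes at most $\sqrt\gamma\,n$, since there are at most $\gamma mn$ outer edges. As $t\ge\alpha n/3$, a suitable index always exists. Adding a disjoint even matching preserves admissibility, so (i) holds.
\end{proof}

\subsection{Joining the clusters}

\begin{lemma}\label{lem:tame}
If $G$ is connected and its structure is tame, then $G$ has a Hamilton decomposition.
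\end{lemma}

\begin{proof}
Take $M_0,\dots,M_t$ from Lemma~\ref{lem:outer}. If $d$ is odd, then each $X_W-V(M_0)$ is $\nu/2$-robust and has even order. By Lemma~\ref{lem:close} it has a Hamilton cycle, and hence a perfect matching. These matchings and $M_0$ form a perfect matching of $G$, which we delete. For either parity of $d$, we are left with a $2t$-regular graph that consists of $M_1,\dots,M_t$ and a $\nu/2$-robust cyclic graph $X_W$ in each cluster $W$.

For each $i$, pair up the vertices of $V(M_i)$ by \emph{temporary edges}. Each temporary edge lies in a cluster and, when $p=2$, joins its two classes. This is possible because $M_i$ is even. Together with $M_i$, the temporary edges form disjoint cycles. Choose the pairing that minimizes the number of these cycles.

If two cycles met the same cluster, they would contain temporary edges $xy$ and $x'y'$ in it, where $x$ and $x'$ lie in the same class. Replacing these by $xy'$ and $x'y$ would merge the cycles. So each cluster meets at most one cycle. Since $M_i$ is admissible, there is a single cycle $C_i$. (If $M_i$ is empty, then $k=1$ and we let $C_i$ be empty.)

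We now process the clusters one at a time. We maintain that each $C_i$ is a cycle which covers all processed clusters, and which consists of $M_i$, inner edges in the processed clusters, and the temporary edges in the other clusters.

Let $W$ be the next cluster. Deleting the temporary edges in $W$ breaks $C_i$ into paths. Their ends are exactly the vertices of $V(M_i)\cap W$, and their interiors avoid $W$. Join the two ends of each path by a fictive edge, and let $F_i$ be the matching of these edges. When $p=2$, the matching $F_i$ covers equally many vertices in the two classes, so it is balanced.

Each vertex of $W$ is covered by as many of the $F_i$ as of the $M_i$. Hence $X_W+F_1+\dots+F_t$ is $2t$-regular. By Lemma~\ref{lem:outer} and $c\le\gamma m$, the family $F_1,\dots,F_t$ is $2\sqrt\gamma$-sparse, and at least $\nu m$ of its members are pairwise vertex-disjoint. Corollary~\ref{cor:undirected} therefore decomposes $X_W$ into graphs $X_i$ such that each $X_i+F_i$ is a Hamilton cycle on $W$. Replacing the fictive edges by their paths gives the new cycles $C_i$.

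After the last cluster, no temporary edge remains. The cycles $C_1,\dots,C_t$ are then Hamilton cycles, and they use every edge of the $2t$-regular graph exactly once.
\end{proof}

\section{Cayley graphs and graphs of odd order}\label{sec:proofs}

By Lemma~\ref{lem:tame}, it suffices in both theorems to show that the structure given by Lemma~\ref{lem:structure} is tame.

\begin{proof}[Proof of Theorem~\ref{thm:cayley}]
Since $\Omega$ is closed under conjugation, all maps $x\mapsto axb$ with $a,b\in\Gamma$ are automorphisms of $G=\Cay(\Gamma,\Omega)$. Apply Lemma~\ref{lem:structure} with $\cG$ the group of these maps, and let $\Lambda$ be the class that contains $1$. The partition is invariant under left and right multiplication. So $\Lambda$ is a normal subgroup and the classes are its cosets.

Suppose that $p=2$, and write $\varphi\Lambda=\Lambda g$. By Lemma~\ref{lem:structure}(i), $\varphi(a\Lambda)=a\Lambda g$ for every $a\in\Gamma$. Thus the automorphism $x\mapsto xg$ sends every class $U$ to $\varphi U$, and (T2) holds.

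Suppose that $p=1$ and $c=1$. Then $\Omega\setminus\Lambda$ consists of a single element $s$, and so $s=s^{-1}$. Since $G$ is connected, $s\Lambda$ generates $\Gamma/\Lambda$. Hence $k=2$. So (T1) holds whenever $p=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Apply Lemma~\ref{lem:structure} with $\cG$ the full automorphism group. Since $n=kpm$ is odd, we have $p=1$. Also $c\ne1$, as otherwise the outer edges would form a perfect matching. Thus (T1) holds.
\end{proof}

\medskip
\noindent\textbf{Declaration of AI.} This manuscript was written by an AI system and has not been independently refereed.

\end{document}
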